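# Leader Election in Broadcast Time using Merging Counters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study leader election in population protocols on graphs: $n$ anonymous agents sit on the nodes of a connected graph $G$, a uniformly random edge is activated at each step, and exactly one agent must become the leader for good. The natural time scale is the broadcast time $B(G)$, the expected number of steps needed to spread a message from the worst source.

We give a protocol that, from a constant-factor estimate of $B(G)$, stabilizes on every graph in $O(B(G))$ expected steps with $O((\log\log n)^2)$ states. The best previous protocols used $O(n^4)$ states for this running time, or $O(\log^2 n)$ states for time $O(B(G)\log n)$. In the worst case, our running time and our number of memory bits are both optimal up to constant factors. A second protocol knows nothing about the graph and uses $O(\log^4 n)$ states and $O(B(G)\log^2 n)$ steps w.h.p. This answers a question of Berenbrink et al.

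The main ingredient is a binary counter whose digits move through the population and merge when they meet. An entropy argument shows that it runs at the same speed, up to constant factors, on all connected graphs.

## 1 Introduction

Suppose that $n$ identical finite-state agents occupy the nodes of a connected simple graph $G=(V,E)$ with $m$ edges. At each step a scheduler picks a uniformly random edge, and a fair coin names one endpoint the *initiator* and the other the *responder*. The two agents then update their states by a fixed deterministic rule. All agents start in the same state, and each state outputs either *leader* or *follower*. In *stable leader election*, the population must reach a configuration with exactly one leader, from which no sequence of interactions can change any output. How many states are needed to get there quickly?

This is the population model of Angluin et al. [AAD+06], and on the complete graph the answer is known. Berenbrink, Giakkoupis and Kling [BGK20] achieve $O(n\log n)$ expected steps with $O(\log\log n)$ states. No protocol is asymptotically faster [SM20], and protocols with $o(\log\log n)$ states need $n^2/\operatorname{polylog} n$ steps [AAE+17].

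For general graphs, Alistarh, Rybicki and Voitovych [ARV25] identified the *broadcast time* $B(G)$ as the benchmark. For every order of growth between $n\log n$ and $n^3$, they constructed graphs with that broadcast time on which every protocol needs $\Omega(B(G))$ steps. They matched this bound using $O(n^4)$ states. They also gave a protocol, tuned to an estimate of $B(G)$, with $O(\log^2 n)$ states and time $O(B(G)\log n)$. This left an exponential gap between the complete graph and general graphs, even if one gives up a logarithmic factor in time.

Our main result removes the exponential gap with no loss in time.

**Theorem 1.1 (Main Theorem).** *There is a protocol that, given only a constant-factor estimate of $B(G)$, solves stable leader election on every connected $n$-node graph $G$ in $O(B(G))$ expected steps, using $O((\log\log n)^2)$ states.*

An agent thus stores $2\log\log\log n+O(1)$ bits, while the lower bound of [AAE+17] for the complete graph is $\log\log\log n-O(1)$ bits. We do not know whether the factor $2$, that is, the square in the number of states, can be removed. The time bound holds in expectation, and its optimality is a worst-case statement: on a star, for example, one step suffices.

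Without an estimate of $B(G)$, the only known protocol running in close to broadcast time was the one with $O(n^4)$ states. Berenbrink et al. [BEF+26] asked for a *graph-uniform* protocol, whose rules do not depend on $G$ at all, that uses $\widetilde O(n)$ states and runs within a polylogarithmic factor of the broadcast time plus the load-balancing time. Polylogarithmically many states suffice, and the load-balancing time is not needed.

**Theorem 1.2.** *There is a graph-uniform protocol that solves stable leader election on every connected graph with probability one. With probability $1-O(1/n)$, it stabilizes within $O(B(G)\log^2 n)$ steps and uses only $O(\log^4 n)$ states in the entire execution.*

### 1.1 Our Techniques

Imagine that a *signal* appears somewhere in the graph about once every $B(G)/\varepsilon$ steps. The first node to see one can declare itself the leader and tell the others not to. With probability $1-O(\varepsilon)$ no second signal appears before everyone has heard. The difficulty is that a signal is an event of polynomially small probability. A node that waits for $\Theta(\log n)$ heads in a row needs $\Theta(\log n)$ states.

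We let the population assemble the coin sequences instead. A token of rank $i$ stands for $2^i$ fair coins, but remembers only whether they, and two prescribed prefixes, are all heads. Tokens move along the activated edges, and two tokens of equal rank merge into one of the next rank. With $O(\log\log n)$ ranks we obtain independent strings of $\Theta(\log n)$ coins. No coin is lost, so the output rate is determined by the rate at which coins enter.

The danger is a jam, in which tokens fail to meet and leave no room for new coins. We rule this out by showing that, on any graph, *particles that are rarely created, destroyed or paired with one another take part in few interactions*. The entropy of their positions is at most $n$ bits, so a typical swap barely changes their distribution. We then cover the edges evenly by small connected subgraphs. In a typical subgraph, the endpoints of an edge behave like a uniformly random pair of its nodes, and a high density would force many meetings. The argument needs neither expansion nor regularity.

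It remains to deal with ties. Stability requires that eliminations follow a monotone quantity, and we can afford only $O(\log\log n)$ values for it. We run tournaments in *epochs*, and square the failure parameter after every constant number of epochs. The probability of needing an epoch falls faster than its length grows. After $O(\log\log n)$ epochs it is polynomially small, and a slow protocol can finish the job.

### 1.2 Related Work

Beauquier, Blanchard and Burman [BBB13] gave a constant-state protocol for all connected graphs, which we use as the slow fallback. Alistarh, Gelashvili and Rybicki [AGR21] simulated complete-graph protocols on regular graphs, with overhead depending on the conductance. Rybicki et al. [RSSV26] built phase clocks and majority protocols for general graphs with polylogarithmically many states. Rybicki, Solnerzik and Vacus [RSV26] obtained optimal time with constantly many states on bounded-degree trees.

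Several of our building blocks are standard. Cyclic phase clocks go back to [AAE08], and coin-flipping tournaments driven by such clocks appear, for instance, in [GS18]. Merging equal powers of two is a familiar way to count with few states [BEJ18]. Theorem 1.2 combines the streak-driven levels of [ARV25], which build on [SOI+20], with the estimate of $\log n$ by a maximum of geometric variables [AAE+17]. The change is that our streak lengths grow during the race.

Our entropy argument is a quantitative version, for arbitrary graphs, of the one-block estimate of Guo, Papanicolaou and Varadhan [GPV88]. Gupta et al. [GKKS20] also handle random edges of an irregular graph by splitting it into pieces and comparing an edge of each piece with a random pair of nodes. Their pieces are expanders, whereas ours are short segments of an Euler tour.

### 1.3 Notation

Logarithms are binary unless written $\ln$. In time bounds we assume that $n$ exceeds a large absolute constant; smaller graphs are covered by [BBB13]. The undirected edge chosen at step $t$ is $e_t$, and the choice of initiator is the *orientation* of that step.

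**Definition 1.3 (Broadcast Time).** A *broadcast* from $v$ starts with only $v$ informed. A node becomes informed when it interacts with an informed node, and the broadcast ends when all nodes are informed. We write $B=B(G)$ for the maximum over $v$ of its expected duration.

Every node interacts during a broadcast, so $B\ge m/\deg(v)$ for all $v$. By Markov's inequality and restarting, a broadcast lasts more than $k\lceil 2B\rceil$ steps with probability at most $2^{-k}$. We also have
$$\tfrac{n}{12}\ln\tfrac n2\;\le\; B\;\le\; n^3. \tag{1}$$
For the upper bound, each step informs a new node with probability at least $1/m$. For the lower bound, at least $n/2$ nodes have degree at most $4m/n$. If $k$ of them have not yet interacted, a step touches one with probability at most $4k/n$. It then lowers $1+\frac12+\dots+\frac1k$ by at most $3/k$, so this sum falls by at most $12/n$ per step in expectation.

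## 2 The Merging Process on Arbitrary Graphs

In this section we build the source of signals. Fix an integer $1\le L\le\log n$, and let $K=2^L$.

**Definition 2.1 (Merging Process).** Each node has a *busy* bit and one of the symbols $\circ$ (empty), $*$ (a seed), or $i\in\{0,\dots,L-1\}$ (a token of rank $i$). A token of rank $i$ carries a string of $2^i$ bits. A step applies the first of the following rules that fits.

1. *Tie.* If both symbols are $\circ$, or both are $*$, the initiator gets $*$ and the responder gets $\circ$.
2. *Attempt.* Suppose that exactly one symbol is $*$. If neither node is busy, the seed becomes a token of rank $0$, whose bit is $1$ exactly when the seed is at the initiator. We call this step a *draw*. Otherwise the seed becomes $\circ$. In both cases the nodes then swap symbols.
3. *Merge.* If both nodes hold tokens of rank $i$, the initiator gets a token of rank $i+1$ carrying the concatenated string, and the responder gets $\circ$. If $i+1=L$, the initiator instead *emits* the string and gets $\circ$.
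4. *Swap.* Otherwise the nodes swap symbols.

Strings travel with their tokens. After a draw both nodes are busy, and after any other step neither is.

The seeds extract coins that do not affect the motion of the tokens. The busy bits ensure that no node takes part in two draws in a row, which leaves some orientations free for other uses.

**Theorem 2.2.** *Start the merging process from any configuration on any connected graph. Then (a) any $s$ consecutive steps emit at most $n+s/K$ strings, and (b) the expected number of steps needed to emit $M$ strings is $O(K(n+M))$, with an absolute implied constant.*

### 2.1 Setting Up the Proof

Part (a) holds because the nodes store fewer than $nK$ bits, and each step adds at most one. For part (b) we show that a constant fraction of the steps are draws. The tool is the following lemma, proved in §4.

For $\eta\in\{0,1\}^V$, call $v$ *occupied* if $\eta(v)=1$. Let $\pi_e\eta$ be obtained from $\eta$ by exchanging the values at the endpoints of $e$.

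**Lemma 2.3 (Stirring Lemma).** *Let $\eta_0,\dots,\eta_T\in\{0,1\}^V$ be random. Suppose that each $e_t$ is uniform and independent of $\eta_{t-1}$, and that $\eta_t$ agrees with $\eta_{t-1}$ outside $e_t$. Call step $t$ **exceptional** if $\eta_t\ne\pi_{e_t}\eta_{t-1}$, or if both endpoints of $e_t$ are occupied in $\eta_{t-1}$.*

*If the expected fraction of exceptional steps is at most $\delta$, where $\delta\ge n/T$, then the expected fraction of steps at which $e_t$ has an endpoint occupied in $\eta_{t-1}$ is $O(\delta^{1/24}+m^{-1/4})$.*

We run the merging process for $T=AnK$ steps, where $A$ is a large integer constant. Let $\rho$ be the expected fraction of these steps that are draws, and let $\nu=n/T=1/(AK)$. Until we fix $A$, no implied constant depends on it.

### 2.2 Counting the Exceptional Steps

**Claim 2.4.** *The expected fraction of ties and attempts is $O(\rho+\nu)$. The expected fraction of steps that merge two tokens of rank $i$ is at most $2^{-i}\rho+\nu$.*

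*Proof.* An attempt that is not a draw clears a busy bit. At most $n$ bits are set initially, and each draw sets two. Hence the number $Z$ of attempts satisfies $\mathbb E Z\le 3\rho T+n$.

Let $X$ and $Y$ count the ties of types $(*,*)$ and $(\circ,\circ)$. The number of seeds rises by one at a $(\circ,\circ)$ tie, and falls by one at a $(*,*)$ tie or an attempt. Therefore $Y\le X+Z+n$.

To bound $X$, condition on $e_1,\dots,e_T$. At most $n$ steps involve a node for the first time. For any other step $t$, let $s<t$ be the last step that touches an endpoint of $e_t$. Only a tie can leave a seed on one of its two nodes, so $t$ can be a $(*,*)$ tie only if $s$ is a tie.

Condition also on the orientations before $s$, and suppose that they make $s$ a tie. If $e_s=e_t$, then $t$ is an attempt. Otherwise one endpoint of $e_t$ has a symbol that is already determined, and the other holds a seed with probability $1/2$. Then $t$ is an attempt with probability $1/2$. In both cases an attempt is at least as likely as a $(*,*)$ tie. Thus $\mathbb E X\le\mathbb E Z+n$, which proves the first statement.

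A merge at rank $i$ involves $2^{i+1}$ bits, and each bit takes part in at most one such merge. These bits come from draws, or from the initial tokens of rank at most $i$, which hold at most $n2^i$ bits. The second statement follows. ∎

### 2.3 Bounding the Throughput

*Proof of Theorem 2.2(b).* We apply Lemma 2.3 to the indicator of each symbol other than $*$.

For rank $i$, an exceptional step is a merge at rank $i$ or $i-1$, or a draw when $i=0$. So we can take $\delta=O(2^{-i}\rho+\nu)$. For $\circ$, an exceptional step is a tie, an attempt or a merge, and we can take $\delta=O(\rho+L\nu)$. Steps that involve a seed are ties or attempts, and Claim 2.4 bounds them directly.

Every step involves some symbol. Summing the bounds, and using $(x+y)^{1/24}\le x^{1/24}+y^{1/24}$, we get
$$1\;\le\; O\big(\rho^{1/24}+L\nu^{1/24}+Lm^{-1/4}\big).$$
Here $L\nu^{1/24}=L2^{-L/24}A^{-1/24}=O(A^{-1/24})$, and $Lm^{-1/4}\to0$ as $n\to\infty$. Hence there is an absolute constant $c>0$ such that $\rho\ge c$ for all large $A$ and $n$. Fix such an $A$ with $A\ge2/c$.

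Fewer than $nK$ drawn bits remain stored at the end. So, from any configuration, a window of $T$ steps emits at least $(cT-nK)/K\ge n$ strings in expectation. By part (a) it emits at most $(A+1)n$. By optional stopping, the expected number of windows needed to emit $M$ strings is at most $(M+(A+1)n)/n$. Multiplying by $T$ completes the proof. ∎

## 3 The Election Protocol

We now prove Theorem 1.1. The protocol is given $\widehat B=2^\beta$ for an integer $\beta$, with $B\le\widehat B=O(B)$. By (1), $\log n\le\beta\le4\log n$.

### 3.1 Setting Up the Protocol

Let $a_0$ be a large integer constant, and put
$$a_j=2^ja_0,\qquad q_j=2^{-a_j}.$$
Let $j^*$ be the least index with $a_{j^*}\ge2\beta$. The *epochs* are $0,1,\dots,J$, where $J=44(j^*+1)$. For $j\le j^*$, *block* $j$ consists of epochs $44j,\dots,44j+43$.

Let $K=2^L$ be the least power of two that is at least $\beta+3a_{j^*}$. For large $n$ we have $K\le26\beta$, and so (1) gives
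$$nK=O(B), \tag{2}$$
with a constant independent of $a_0$.

**Definition 3.1 (Signals).** A string emitted in an epoch of block $j$ is a *signal* of that epoch if its first $h_j=\beta-L+2a_j$ bits are ones. The signal is a *stop* if its first $h_j'=h_j+a_j$ bits are ones, and a *tick* otherwise.

A uniform string is a signal with probability $q_j^2K/\widehat B$, and a signal is a stop with probability $q_j$.

A token of rank $i$ need not store its string. It stores the AND of all its bits, and the ANDs of its prefixes of lengths $h_j\bmod2^i$ and $h_j'\bmod2^i$. These three bits can be maintained under concatenation. Indeed, a prefix of length $h\bmod2^{i+1}$ is either the corresponding prefix of the first half, or the whole first half followed by the corresponding prefix of the second. Since $h_j'<K$, the stored bits identify ticks and stops.

Each node stores an epoch, a state of the merging process, a *phase* in $\mathbb Z_3$, and two flags called *heads* and *claim*. Some nodes are *candidates*, and exactly these output *leader*. A candidate is *active* or *passive*, may be *exposed*, and has a *coin* in $\{\text{idle},\text{pending},\text{tails}\}$. A candidate that *withdraws* ceases to be one. We use two operations.

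- On **entering a phase**, a node clears its heads flag and, if it is a candidate, sets its coin to pending.
- On **entering an epoch**, a node gets symbol $\circ$ and phase $0$, and clears its busy bit and both flags. An active candidate then sets its claim flag and becomes unexposed, while a passive candidate becomes exposed. In either case the candidate is now active, with an idle coin. A candidate entering epoch $J$ also receives a black *pebble*.

Initially every node has just entered epoch $0$, and there are no candidates.

> **Algorithm 1** (one interaction).
>
> 1. If the epochs differ, the node with the smaller epoch enters the larger one, and nothing else happens.
> 2. If both nodes are in epoch $\ell<J$, do the following in order.
>    - (a) If the phases differ, the node that is one behind modulo $3$ enters the other's phase.
>    - (b) Perform a step of the merging process. If it is not a draw, each of the two nodes that is an active candidate with a pending coin *flips*. An initiator that flips sets its heads flag and makes its coin idle. A responder that flips sets its coin to tails.
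>    - (c) Both nodes take the OR of their heads flags, and the OR of their claim flags. A candidate with coin tails and the heads flag becomes passive. An exposed candidate with the claim flag withdraws.
>    - (d) If a tick was emitted, the initiator enters the next phase. If a stop was emitted, it enters epoch $\ell+1$; when $\ell=0$, it is first *born* as an active candidate.
> 3. If both nodes are in epoch $J$, apply the *pebble rule* of [BBB13]. If both hold black pebbles, the responder's turns white. The nodes then swap pebbles. A candidate that holds a white pebble destroys it and withdraws.

The number of states is $O(JL)=O((\log\log n)^2)$.

Say that the protocol is *done* when no node is in epoch $0$ and there is exactly one candidate.

**Lemma 3.2.** *In every execution there is a candidate at all times after the first birth. Consequently, a configuration in which the protocol is done is stable.*

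*Proof.* The number of candidates in epoch $J$ always equals the number of pebbles, and the last black pebble never disappears. This proves the first statement once some candidate has entered epoch $J$.

Before then, let $\ell$ be the largest epoch on entering which some candidate $x$ set its claim flag. Such an epoch exists, since the first birth sets a claim flag. Flags never pass between epochs, so no node has held a claim flag in an epoch above $\ell$. In epoch $\ell$ itself, $x$ is unexposed. Hence $x$ has not withdrawn.

Once the protocol is done there are no more births, so the unique candidate remains one forever. ∎

**Lemma 3.3.** *Suppose that all nodes follow the pebble rule, that there are as many pebbles as candidates, and that some pebble is black. Then exactly one candidate remains after $O(n^8)$ expected steps.*

*Proof.* In a symmetric Markov chain $P$ on $N$ states, expected return times are at most $N$. So the expected time to go from $x$ to a neighboring state $y$ is at most $N/P(y,x)$.

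The positions of one or two given pebbles form such a chain, with $N\le n^2$ and with each move having probability at least $1/m$. Thus a white pebble reaches a given candidate in at most $n^3m$ expected steps. Two black pebbles become adjacent within the same bound, and then meet at the next step with probability $1/m$.

While there are two or more candidates, a recoloring or a withdrawal therefore occurs within $O(n^3m^2)=O(n^7)$ expected steps. There are at most $2n$ such events. ∎

### 3.2 The Timing of Signals

Let $\mathcal F_t$ record the edges $e_1,\dots,e_t$, the orientations of those steps that were not draws, and the strings emitted so far. The orientation of a draw affects nothing except the drawn bit, and that bit affects nothing until it is emitted. So $\mathcal F_t$ determines the whole configuration apart from the bits carried by tokens.

Each drawn bit belongs to at most one emitted string, and we may defer sampling it until then. Hence *a string emitted at step $t$ is uniform, conditioned on $\mathcal F_{t-1}$ and on the edge and orientation of step $t$*. All stopping times below refer to $(\mathcal F_t)$.

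Let $\tau_\ell$ be the first time that some node is in epoch $\ell$. Thus $\tau_0=0$, and $\tau_{\ell+1}$ is the time of the first stop of epoch $\ell$.

**Lemma 3.4.** *If epoch $\ell$ lies in block $j$, then $\mathbb E[\tau_{\ell+1}-\tau_\ell\mid\mathcal F_{\tau_\ell}]=O(B/q_j^3)$.*

*Proof.* Wait for one broadcast from a node in epoch $\ell$. Afterwards either $\tau_{\ell+1}$ has occurred, or all nodes are in epoch $\ell$. In the second case the symbols follow Definition 2.1 until the first stop, so we can couple them with a merging process that runs forever.

In that process the emitted strings are independent of the emission times. The index $M$ of the first stop is geometric with mean $\widehat B/(Kq_j^3)$. Theorem 2.2(b) and (2) give the bound. ∎

For the analysis we attach a *settling period* to each signal. It consists of four consecutive broadcasts, beginning right after the signal. The first three start at the emitting node. The fourth starts at a node that holds the claim flag (after a stop) or the heads flag (after a tick) at that moment, chosen by any fixed rule. If there is no such node, it starts at the emitting node.

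**Claim 3.5.** *Suppose that a signal occurs at a stopping time $\tau$, and let $\ell$ be any epoch of block $j$. Given $\mathcal F_\tau$, the probability that the settling period contains a signal of epoch $\ell$ is at most $Cq_j^2$, where $C$ is independent of $a_0$.*

*Proof.* The period has expected length at most $4B$. Theorem 2.2(a) remains valid when tokens are discarded and steps are skipped, so the period emits at most $n+4B/K$ strings in expectation. Whether step $t$ lies in the period and emits a string in epoch $\ell$ is decided before that string is revealed. The expected number of signals of epoch $\ell$ is therefore at most
$$(n+4B/K)\cdot q_j^2K/\widehat B,$$
which is $O(q_j^2)$ by (2). ∎

Let $N$ be the total number of births. Each birth is a signal of epoch $0$, and no node is left in epoch $0$ after its settling period. For large $a_0$, Claim 3.5 shows that each birth is followed by another with conditional probability at most $1/2$. Therefore
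$$\Pr[N>x]\le2^{1-x}. \tag{3}$$

### 3.3 Analyzing One Tournament

We use one epoch to select a winner, and the next to remove the losers. Fix a block $j$ and write $q=q_j$. Let $\mathcal E(t)$ be the event that at time $t$ the protocol is not done and at most $q^{-1/4}$ births have occurred. These events decrease with $t$.

**Lemma 3.6.** *If $\ell\ge1$ and both $\ell$ and $\ell+1$ lie in block $j$, then $\Pr[\mathcal E(\tau_{\ell+2})\mid\mathcal F_{\tau_\ell}]\le q^{1/3}$.*

*Proof.* Consider the settling periods of the stop at $\tau_\ell$, of the ticks of epoch $\ell$ before $\tau_{\ell+1}$, and of the stop at $\tau_{\ell+1}$. Call the run *clean* if none of them contains a signal of epoch $\ell$ or $\ell+1$. The expected number of these periods is $1/q+1$. Applying Claim 3.5 at the start of each, the run fails to be clean with probability at most $4Cq$.

Let us follow a clean run. The first broadcast after $\tau_\ell$ brings every node to epoch $\ell$ and phase $0$. If any claim flag was set in this epoch, the fourth broadcast removes all exposed candidates. In either case, no further births or withdrawals occur before $\tau_{\ell+1}$. All remaining candidates are active, and by Lemma 3.2 there is at least one.

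Each subsequent tick finds all nodes in the same phase. Its first broadcast brings them all to the next phase. During the next two broadcasts every node interacts at least twice, and so takes part in a step that is not a draw. By then every active candidate has flipped exactly once. If anyone flipped heads, then by the end of the fourth broadcast exactly those that flipped tails have become passive. Otherwise nobody becomes passive. In particular, some candidate always stays active.

**Claim 3.7.** *Condition on the history up to the end of the first settling period, and fix two candidates $x,y$. The probability that the run is clean and both are active just before $\tau_{\ell+1}$ is at most $2q$.*

*Proof.* After each settling period, the next signal of epoch $\ell$ is a stop with probability $q$. If it is a tick, then in a clean run $x$ and $y$ both stay active only if their next flips agree. Flips made in the same step disagree. Otherwise the later flip is fair given the past, because whether a node flips at step $t$ is determined by $\mathcal F_{t-1}$ and $e_t$. Summing over the number $k$ of ticks gives the bound $\sum_{k\ge0}2^{-k}q=2q$. ∎

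On $\mathcal E(\tau_{\ell+2})$, a clean run has at most $q^{-1/4}$ candidates at the end of its first settling period. By a union bound over pairs, the probability that $\mathcal E(\tau_{\ell+2})$ holds, the run is clean, and two candidates stay active is at most $q^{1/2}$.

Finally, suppose that the run is clean and exactly one candidate is active just before $\tau_{\ell+1}$. There are no ticks in the following settling period, so this candidate is still active when it enters epoch $\ell+1$. It sets its claim flag, and all other candidates become exposed. The fourth broadcast removes them, so the protocol is done before $\tau_{\ell+2}$.

The probability in the lemma is thus at most $4Cq+q^{1/2}$, which is at most $q^{1/3}$ for large $a_0$. ∎

### 3.4 Putting it Together

*Proof of Theorem 1.1.* Apply Lemma 3.6 successively to the $21$ epochs $44j+1,44j+3,\dots,44j+41$. Together with (3), for large $a_0$ this gives
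$$\Pr[\text{not done at }\tau_{44(j+1)}]\;\le\;q_j^7+2^{1-q_j^{-1/4}}\;\le\;2q_j^7.$$
After $\tau_J$, one broadcast brings all nodes to epoch $J$, and then Lemma 3.3 applies.

We charge the length of an epoch only if the protocol is not done when that epoch begins. By Lemma 3.4, the expected time until the protocol is done is at most
$$O(B)\Big(q_0^{-3}+\sum_{j<j^*}q_j^7\,q_{j+1}^{-3}\Big)+2q_{j^*}^7\cdot O(n^8).$$
Since $q_{j+1}=q_j^2$, the sum equals $\sum_{j<j^*}q_j\le1$. Since $q_{j^*}\le2^{-2\beta}\le n^{-2}$, the last term is $o(1)$. The total is $O(B)$, and by Lemma 3.2 the resulting configuration is stable. ∎

## 4 The Stirring Lemma

We now prove Lemma 2.3, and may assume $\delta\le1$. Let $\mu_t$ be the law of $\eta_t$, let $\|\cdot\|$ denote total variation distance, and define
$$d_t(e)=\|\pi_e\mu_{t-1}-\mu_t\|.$$
We first show that this quantity is small on average. We then show that wherever it is small, a high density forces meetings.

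**Claim 4.1.** *The average of $d_t(e)$ over $t\in\{1,\dots,T\}$ and $e\in E$ is at most $3\delta^{1/4}$.*

*Proof.* Let $\delta_t$ be the probability that step $t$ is exceptional, and let $\zeta_t=\pi_{e_t}\eta_{t-1}$. We measure entropy in nats. Since $e_t$ is independent of $\eta_{t-1}$, we have $H(\zeta_t\mid e_t)=H(\eta_{t-1})$.

Given $\eta_t$ and $e_t$, we can specify $\zeta_t$ by saying whether the step is exceptional and, if it is, giving two more bits. A Bernoulli variable with mean $x$ has entropy at most $2\sqrt x$, so
$$H(\zeta_t\mid\eta_t,e_t)\le2\sqrt{\delta_t}+\delta_t\ln4\le4\sqrt{\delta_t}.$$
It follows that $H(\eta_t\mid e_t)\ge H(\eta_{t-1})-4\sqrt{\delta_t}$. In terms of mutual information,
$$I(\eta_t;e_t)\le H(\eta_t)-H(\eta_{t-1})+4\sqrt{\delta_t}.$$
The entropies telescope and lie in $[0,n]$. Hence the average of $I(\eta_t;e_t)$ over $t$ is at most $n/T+4\sqrt\delta\le5\sqrt\delta$.

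Let $\mu_t^e$ be the law of $\eta_t$ given $e_t=e$. By the inequalities of Pinsker and Jensen, the average of $\|\mu_t^e-\mu_t\|$ is at most $(5\sqrt\delta/2)^{1/2}$. The average of $\|\mu_t^e-\pi_e\mu_{t-1}\|$ is at most $\delta$, because $\eta_t=\zeta_t$ unless the step is exceptional. Adding these two bounds proves the claim. ∎

For an edge $e=\{u,v\}$, put
$$x_t(e)=\tfrac12\,\mathbb E[\eta_{t-1}(u)+\eta_{t-1}(v)],\qquad y_t(e)=\mathbb E[\eta_{t-1}(u)\,\eta_{t-1}(v)].$$
The average of $y_t(e)$ is at most $\delta$. The fraction that we want to bound is at most twice the average of $x_t(e)$.

**Claim 4.2.** *Let $P$ be a connected subgraph with $r$ nodes that contains the edge $e$, and let $D=\sum_{f\in E(P)}d_t(f)$. Then $x_t(e)^2\le y_t(e)+1/r+15D$.*

*Proof.* Write $\mu=\mu_{t-1}$. For any two edges $f,f'$,
$$\|\pi_f\pi_{f'}\mu-\mu\|=\|\pi_{f'}\mu-\pi_f\mu\|\le d_t(f)+d_t(f').$$
By the triangle inequality, a product of an even number of swaps moves $\mu$ by at most the sum of their $d_t$-values.

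Any unordered pair of nodes of $P$ can be carried to $e$ by at most two transpositions. Each transposition is a product of swaps along a path in $P$, using each edge at most twice. If the total number of swaps is odd, append $\pi_e$, which preserves $e$ as a set. Every edge is now used at most five times. Hence the number of occupied nodes in any pair from $P$ is within total variation distance $5D$ of the number in $e$.

Let $X$ be the fraction of nodes of $P$ that are occupied. Averaging over all pairs gives $|x_t(e)-\mathbb EX|\le5D$, and
$$y_t(e)+5D\;\ge\;\mathbb E\Big[\frac{X(rX-1)}{r-1}\Big]\;\ge\;\mathbb E[X^2]-\frac1r\;\ge\;(\mathbb EX)^2-\frac1r.$$
The claim follows, since $x_t(e)^2\le(\mathbb EX)^2+10D$. ∎

*Proof of Lemma 2.3.* Double every edge of $G$ and take an Euler tour $f_1,\dots,f_{2m}$, with indices modulo $2m$. For an integer $1\le k\le m$, let $P_i$ be the subgraph formed by $f_i,\dots,f_{i+2k-1}$. It is connected and has at least $k$ distinct edges. Since $G$ is simple, it has at least $\sqrt k$ nodes.

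Apply Claim 4.2 to $P_i$ and $f_i$, and average over $i$ and $t$. Every edge appears exactly twice in the tour, so by Claim 4.1 the average of $D$ is at most $6k\delta^{1/4}$. By Jensen's inequality, the average $\bar x$ of $x_t(e)$ satisfies
$$\bar x^2\le\delta+k^{-1/2}+90k\delta^{1/4}.$$
Taking $k=\min\{m,\lceil\delta^{-1/6}\rceil\}$ gives $\bar x^2=O(\delta^{1/12}+m^{-1/2})$, as required. ∎

## 5 A Graph-Uniform Protocol

Finally, we prove Theorem 1.2. With polylogarithmically many states a node can count its own coins, so the merging process is not needed. The candidates race through levels, and slow down until broadcasts are fast enough to separate them.

**Definition 5.1 (Slowing Race).** Each node $v$ first counts its interactions, up to and including its first one as a responder, and does nothing else. Let $g(v)$ be this count. The node is then *ready*, and becomes a candidate with *key* $(g(v),0)$. Keys are ordered lexicographically. The following rules are applied in order.

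1. If two ready nodes have different keys, the one with the smaller key adopts the larger, withdraws if it is a candidate, and discards any pebble. If both have the same key of the form $(g,200g^2)$, they apply the pebble rule.
2. A candidate with key $(g,\ell)$, where $\ell<200g^2$, counts its current *streak* of consecutive interactions as initiator, with any partners. When the streak reaches length $\lfloor\ell/(20g)\rfloor+1$, it increases its *level* $\ell$ by one and resets the streak. On reaching level $200g^2$ it receives a black pebble.

Thus each streak length $1,\dots,10g$ is used for $M=20g$ consecutive levels. As before, exactly the candidates output *leader*.

*Proof of Theorem 1.2.* The largest key present is always held by some candidate. Indeed, it was created by a candidate, and the pebble rule never removes the last candidate with that key. So a configuration with all nodes ready and exactly one candidate is stable.

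Let $g^*=\max_v g(v)$. With probability one, all nodes become ready, and the largest key rises to $(g^*,200(g^*)^2)$ and spreads to everyone. Lemma 3.3 then leaves one candidate. It remains to bound the states and the time.

**The number of states.** We have $\Pr[g(v)>k]=2^{-k}$, so $g^*\le3\log n$ with probability $1-O(1/n)$. On this event there are $O(\log^3 n)$ possible keys and $O(\log n)$ possible streak lengths, which gives the state bound.

For a lower bound on $g^*$, let $k=\lceil\frac12\log n\rceil$ and condition on the undirected edge sequence. The first $k$ interactions of a node overlap with the first $k$ interactions of at most $k$ other nodes. So there are at least $n/(k+1)$ nodes for which these sets of steps are disjoint. Hence $\Pr[g^*\le k]\le\exp(-n2^{-k}/(k+1))=O(1/n)$.

**The edge sequence.** Divide time into windows of $W=\lceil2B\rceil\lceil C'\log n\rceil$ steps, for a large constant $C'$. Put $N_v=W\deg(v)/m$, so that $N_v\ge2C'\log n$. We consider $R=\lceil C''\log n\rceil$ windows, where $C''$ is a large constant.

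By the broadcast tail bound and Chernoff bounds, with probability $1-O(1/n)$ the following hold in each of these windows:

- a broadcast from any source, started with the window, ends within it;
- each node $v$ interacts between $N_v/2$ and $2N_v$ times.

Fix such an undirected edge sequence. The orientations are still independent and fair. If $g^*\le3\log n$, then all nodes are ready after one window, and after two windows every candidate $v$ has $g(v)=g^*$. The theorem now follows from the next claim, by a union bound over $u$, $v$ and $g$.

**Claim 5.2.** *Fix distinct nodes $u,v$ and an integer $g\in[\frac12\log n,\,3\log n]$. The probability that $g(u)=g(v)=g^*=g$ and both nodes are candidates after $R$ windows is $O(n^{-10})$.*

*Proof.* Assume $N_u\ge N_v$, and let $h$ be the least integer with $2^h\ge2200N_u$. By (1) we have $2^h\le n^5$, so $h\le10g$. Recall that $M=20g\ge10\log n$.

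First follow the level of $u$ as though it never withdrew. A streak of length $i$ takes fewer than $2^{i+1}$ interactions in expectation. So, while this length is in use, any $2^{i+2}$ interactions of $u$ gain a level with conditional probability at least $1/2$. By Hoeffding's inequality, $8M$ such segments gain all $M$ levels of length $i$, except with probability $e^{-2M}$.

Summing over $i\le h$, we see that $u$ reaches level $hM$ within its first $65M2^h$ interactions, except with probability $he^{-2M}$. Since $2^h<4400N_u$, these interactions take $O(M)$ windows. For large $C''$ they lie within the first $R-1$.

Suppose this happens, and that the event of the claim holds. When either node reaches a level, a key at least as large reaches the other node by the end of the next window. That node does not withdraw, so it must have reached the same level by then. Hence $u$ and $v$ reach each level up to $hM$ in the same or adjacent windows.

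In particular, $u$ has $M$ disjoint streaks of length $h$ among its first $65M2^h$ interactions. Also, $v$ has $M$ disjoint streaks of length $h$, each ending within one window of the corresponding streak of $u$. There are at most $\binom{65M2^h}{M}(6N_v)^M$ ways to place all these streaks.

A placement in which $u$ and $v$ share a step is impossible, since a step has only one initiator. Any other placement prescribes $2hM$ orientations. The total probability is therefore at most
$$\binom{65M2^h}{M}(6N_v)^M\,2^{-2hM}\;\le\;\Big(\frac{390\,\mathrm e\,N_v}{2^h}\Big)^M\;\le\;2^{-M}.$$
Adding $he^{-2M}$ gives $O(n^{-10})$. ∎

All nodes are thus ready, and exactly one candidate remains, after $RW=O(B\log^2 n)$ steps with probability $1-O(1/n)$. This completes the proof of Theorem 1.2. ∎
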